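\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\dv}{div}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bM}{\mathbf M}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[A short proof of the effective bound on toric fibrations]{A short proof of the effective bound for singularities on toric fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\to Z$ be a toric Fano contraction of relative dimension $r$ such that all vertical divisors over $X$ have log discrepancy at least $\epsilon$. B.~Chen found an explicit $\delta$ of order $\epsilon^{2^r}$ such that $Z$ is $\delta$-lc if it is $\Q$-Gorenstein, and the fibers over codimension one points have multiplicities at most $1/\delta$. We prove this theorem, with a better constant, from Carath\'eodory's theorem and Minkowski's convex body theorem in the plane.
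\end{abstract}

\maketitle

\section{Introduction}

Throughout, the ground field $k$ is algebraically closed of characteristic zero. A projective morphism $f:X\to Z$ of normal varieties is a contraction if $f_*\mathcal O_X=\mathcal O_Z$. One would like to know how singular the base and the fibers of a contraction can be when $X$ has mild singularities. For Fano contractions the following answer was predicted.

\begin{conj}[M\textsuperscript{c}Kernan, Shokurov]\label{conj}
For each positive integer $r$ and each $0<\epsilon\le 1$ there is $\delta>0$ with this property. If $f:X\to Z$ is a contraction of relative dimension $r$, $X$ is $\epsilon$-lc and $-K_X$ is $f$-ample, then $Z$ is $\delta$-lc whenever it is $\Q$-Gorenstein, and the fibers over codimension one points of $Z$ have multiplicities at most $1/\delta$.
\end{conj}

The toric case was treated by Alexeev and Borisov \cite{AB14} and by Birkar and Y.~Chen \cite{BC21}, and the general case is a theorem of Birkar \cite{Bi23}. Explicit values of $\delta$ for $r=1$ appear in \cite{HJL22,Ch22}. For toric contractions and any $r$, B.~Chen \cite{Ch23} obtained the value
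\[
\delta(r,\epsilon)=\frac{\epsilon^{2^r}}{2^{2^r-1}\prod_{i=1}^r i^{2^i}}.
\]
The aim of this note is an elementary proof of his theorem. It yields the constant
\begin{equation}\label{eta}
\eta(r,\epsilon)=\frac{\epsilon^{2^r}}{\prod_{i=1}^r(2i)^{2^{i-1}}}
=\delta(r,\epsilon)\prod_{i=1}^r i^{2^{i-1}}\ \ge\ \delta(r,\epsilon).
\end{equation}

\begin{thm}\label{main}
Let $f:X\to Z$ be a toric contraction of relative dimension $r\ge1$ with $-K_X$ ample over $Z$, let $0<\epsilon\le1$, and put $\eta=\eta(r,\epsilon)$. Suppose that $a(E,X,0)\ge\epsilon$ for every prime divisor $E$ over $X$ that does not dominate $Z$. Then:
\begin{enumerate}
\item $Z$ is $\eta$-lc, provided it is $\Q$-Gorenstein;
\item for each codimension one point $z\in Z$, all components of $f^*z$ have multiplicity at most $1/\eta$.
\end{enumerate}
\end{thm}

\begin{rem}
(1) By \eqref{eta}, this contains the main theorem \cite[Theorem 1.2]{Ch23}, and improves its constant when $r\ge2$. The exponent $2^r$ in the second assertion cannot be lowered \cite[Example 1.4]{Ch23}.

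(2) Chen's proof uses the toric minimal model program, the canonical bundle formula for generalized pairs, and the main theorem of \cite{Ch22}. Our proof uses none of them.

(3) The closest combinatorial argument we know is Ambro's \cite{Am25}. He bounds the lc threshold of the pullback of a suitable invariant hyperplane section of $Z$, and hence the minimal log discrepancy of $Z$, from below by $\epsilon^{2^{d-1}}/\prod_{i=1}^d i^{2^{i-1}}$, where $d=\dim X$. The exponent is $2^r$ when $Z$ is a curve and is larger otherwise. His induction applies a flatness theorem for lattice-free convex bodies, passes to a hyperplane slice, and extends a linear form from the slice with control on its size. Ours needs neither a flatness theorem nor an extension step.
\end{rem}

The same argument gives the local statements \cite[Theorems 1.5 and 1.9]{Ch23}, again with $\eta$ in place of $\delta$.

\begin{thm}\label{local}
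Let $f:X\to Z$ be a toric contraction of relative dimension $r\ge1$, let $z\in Z$ be a point of positive codimension, let $0<\epsilon\le1$, and put $\eta=\eta(r,\epsilon)$. Let $(X,B)$ be a pair, toric or not, with $K_X+B\sim_\R0/Z$ and $\mld(X/Z\ni z,B)\ge\epsilon$. Then:
\begin{enumerate}
\item $\mld(Z\ni z,0)\ge\eta$, provided $Z$ is $\Q$-Gorenstein;
\item if $z$ has codimension one, all components of $f^*z$ have multiplicity at most $1/\eta$;
\item if $z$ has codimension one and $(X,B')$ is a toric pair with $B'\le B$, then $(X,B'+\eta f^*\overline z)$ is lc over a neighborhood of $z$.
\end{enumerate}
\end{thm}

In \cite{BC21,Ch23} such results are deduced from a version of Shokurov's conjecture in which $B$ is averaged with the toric boundary. We do not need that version, but it can be recovered afterwards by one further argument, and for any weight in $(0,1)$.

\begin{thm}\label{average}
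In the setting of Theorem \ref{local}, let $\Delta$ be the toric boundary of $X$, let $0<\alpha<1$, and put $\Gamma=\alpha B+(1-\alpha)\Delta$. The generalized pair $(Z,\Gamma_Z,\bM)$ obtained from $(X,\Gamma)\to Z$ by adjunction satisfies
\[
\mld(Z\ni z,\Gamma_Z,\bM)\ge\min\Big\{\alpha,\frac{1-\alpha}{r}\Big\}\cdot\eta.
\]
\end{thm}

For $\alpha=1/r!$ the minimum is $1/4$ if $r=2$ and $1/r!$ if $r\ge3$. By \eqref{eta}, this gives \cite[Theorem 1.8]{Ch23} for all $r\ge2$. For $r=1$ that statement has $\alpha=1$ and is a special case of the earlier theorem of \cite{Ch22}, which we neither use nor reprove.

\subsection*{Idea of the proof of Theorem \ref{main}}
Over an affine base, the log discrepancies of toric divisors are the values of a convex function $a$. We know that $a\ge\epsilon$ at vertical lattice points, and we want $a\ge\eta$ at all real points lying over a nonzero lattice point of the base. The fiber direction contains a primitive vector $v$ with $a(\pm v)\le r$. If a vertical point $x$ is integral modulo $\R v$ and $a(x)<\epsilon^2/(2r)$, then Minkowski's theorem in the plane of $x$ and $v$ gives a vertical lattice point with $a<\epsilon$. So we may divide by $v$ at the cost of replacing $\epsilon$ with $\epsilon^2/(2r)$. We do this $r$ times.

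The strategy of lowering the relative dimension one step at a time comes from \cite{BC21,Ch23}. The choice of $v$ is Chen's: Lemma \ref{vector} is a convex form of his choice of a divisor to extract \cite[Lemmas 3.4 and 3.6]{Ch23}. Diophantine approximation was applied to this problem in \cite{AB14}. The description of log discrepancies by a convex set is used throughout \cite{Am22,Am25}, and induction by projecting along a lattice vector occurs, with ineffective bounds, in \cite[\S2]{Am22}. A surface estimate is also iterated in \cite{BDY26}, for non-toric pairs. The simplification here is to run the induction on a statement about convex sets, Theorem \ref{lattice}, whose hypothesis passes directly to quotients. No intermediate variety, fan or boundary has to be built.

The proof of Theorem \ref{main} is complete at the end of \S\ref{s:main}. The remaining two subsections prove Theorems \ref{local} and \ref{average}.

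\section{Preliminaries}

\subsection{Pairs and adjunction}\label{s:pairs}
Our terminology is that of \cite{KM98}, except that $a(E,X,B)$ denotes the \emph{log} discrepancy. In a pair $(X,B)$, the $\R$-divisor $B$ is effective and $K_X+B$ is $\R$-Cartier. The rest of this subsection is not needed for Theorem \ref{main}.

For a contraction $X\to Z$ and $z\in Z$ of positive codimension, $\mld(X/Z\ni z,B)$ is the infimum of $a(E,X,B)$ over the prime divisors $E$ over $X$ whose image in $Z$ is $\overline z$. If it is nonnegative, then $(X,B)$ is lc over a neighborhood of $z$ \cite[Lemma 2.8]{HJL22}. For $X=Z$ we write $\mld(Z\ni z,B)$.

Suppose that $K_X+\Gamma\sim_\R0/Z$ and that $(X,\Gamma)$ is lc over the generic point of $Z$. About the generalized pair $(Z,\Gamma_Z,\bM)$ obtained by adjunction we use only the definition of its log discrepancies as lc thresholds. For a prime divisor $D$ over $Z$ this reads
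\begin{equation}\label{adj}
a(D,Z,\Gamma_Z,\bM)=\inf\Big\{\frac{a(E,X,\Gamma)}{e}\ \Big|\ \ord_E|_{k(Z)}=e\ord_D,\ e\ge1\Big\}.
\end{equation}

\subsection{Convex geometry}
We use two classical theorems.

\smallskip
\noindent\emph{Carath\'eodory's theorem.} A nonzero vector in the convex cone generated by a set $S\subset\R^r$ is a positive combination of at most $r$ nonzero elements of $S$.

\smallskip
\noindent\emph{Minkowski's theorem in the plane} \cite[Chapter III]{Ca59}. A compact convex subset of $\R^2$ that is symmetric about $0$ and has area at least $4$ contains a nonzero point of every lattice of covolume $1$.

\smallskip
A function on a convex cone is \emph{sublinear} if it is convex and positively homogeneous.

\subsection{Toric varieties and toric morphisms}\label{s:toric}
The facts below are standard; see \cite{CLS11}. Let $X$ be a toric variety with lattice $N$, dual lattice $M$, fan $\Sigma$ and torus $T_X$. Let $v_i$ be the primitive generators of the rays of $\Sigma$, let $D_i$ be the corresponding divisors, and put $\Delta=\sum D_i$.

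\begin{enumerate}
\item[(T1)] Toric prime divisors $E_n$ over $X$ correspond to primitive vectors $n\in N\cap|\Sigma|$, and $\ord_{E_n}(\sum c_m\chi^m)=\min\{\langle m,n\rangle\mid c_m\ne0\}$. We have $K_X+\Delta\sim0$. The integer $a(E,X,\Delta)$ is $0$ if $E$ is toric and at least $1$ otherwise.
\item[(T2)] If $K_X$ is $\Q$-Cartier, then $a(E_n,X,0)=a_X(n)$, where $a_X:|\Sigma|\to\R$ is linear on each cone and $a_X(v_i)=1$. For non-toric $E$ we have $a(E,X,0)\ge a(E,X,\Delta)\ge1$.
\end{enumerate}

A toric contraction $f:X\to Z$ of relative dimension $r$ comes from a surjection of lattices $\phi:N\to N'$. We also write $\phi$ for its real extension, whose kernel $K$ has dimension $r$.

\begin{enumerate}
\item[(T3)] Over $T_Z$, the morphism $f$ is a projection $F\times T_Z\to T_Z$ with $F$ toric. In particular $f^*z$ is reduced for every codimension one point $z\in T_Z$. If $\overline z$ is the toric divisor with primitive vector $w$, then the components of $f^*z$ are the $D_i$ with $\phi(v_i)=\mu_iw$ for an integer $\mu_i\ge1$, and $\mu_i$ is the multiplicity of $D_i$.
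\end{enumerate}

Now let $Z=U_\sigma$ be affine, and write $\sigma^\circ$ for the relative interior of the cone $\sigma$.

\begin{enumerate}
\item[(T4)] Since $f$ is proper, $|\Sigma|=\phi^{-1}(\sigma)$. If $\tau$ is a face of $\sigma$, then $\phi^{-1}(\tau)$ is a face of the convex cone $|\Sigma|$, so it is generated by the $v_i$ that it contains. Hence the $v_i\in K$ generate $K$ as a convex cone, and each ray of $\sigma$ is spanned by some $\phi(v_i)$. If $\phi(n)\in\sigma^\circ$, the image of $E_n$ in $Z$ is the closed orbit $O(\sigma)$.
\item[(T5)] If $-K_X$ is ample over $Z$, then $a_X$ is sublinear. Indeed, the sheaf of a multiple of $\Delta$ is globally generated by characters, which makes $a_X$ a maximum of linear functions.
\end{enumerate}

\section{Proofs of main results}

\subsection{Lattice points in convex sets}
All the theorems of the introduction rest on the following statement. We allow $r=0$ in \eqref{eta}, so that
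\begin{equation}\label{rec}
\eta(0,\epsilon)=\epsilon,\qquad \eta(r,\epsilon)=\eta\Big(r-1,\frac{\epsilon^2}{2r}\Big)\quad\text{for }r\ge1.
\end{equation}

\begin{thm}\label{lattice}
Let $\phi:N\to N'$ be a surjection of lattices whose real kernel $K\subset N_\R$ has dimension $r\ge0$. Let $P\subset N_\R$ be a convex set containing $0$ such that
\begin{equation}\label{span}
P\cap K\cap N\text{ generates $K$ as a convex cone.}
\end{equation}
Let $0<\epsilon<1$, and let $w\in N'$ be a nonzero point of $\eta(r,\epsilon)\,\phi(P)$. Then there is $n\in N\cap\epsilon P$ with $\phi(n)\in\Z_{>0}\,w$.
\end{thm}

We first choose the direction in which to project.

\begin{lem}\label{vector}
If $P$ is as above and $r\ge1$, there is a primitive vector $v\in K\cap N$ such that $v$ and $-v/r$ lie in $P$.
\end{lem}

\begin{proof}
Take a nonzero $u_0\in P\cap K\cap N$ and apply Carath\'eodory's theorem to $-u_0$. This gives a relation $c_0u_0+\dots+c_su_s=0$ with $s\le r$, all $c_i>0$, and all $u_i$ nonzero elements of $P\cap K\cap N$. Renumber and rescale so that $c_0=1$ is the largest coefficient. Then
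\[
-\frac{u_0}{r}=\sum_{i=1}^s\frac{c_i}{r}\,u_i\in P,
\]
because $0\in P$ and the coefficients have sum at most $1$. Let $v$ be the primitive vector on the ray through $u_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lattice}]
We use induction on $r$. If $r=0$, take $n=\phi^{-1}(w)$. Let $r\ge1$, take $v$ from Lemma \ref{vector}, and put $t=\epsilon^2/(2r)$.

The image of $P$ in $(N/\Z v)_\R$ satisfies \eqref{span} for the map $N/\Z v\to N'$. By \eqref{rec} and induction, there is $x\in tP$ whose image is a point of $N/\Z v$ and such that $\phi(x)\in\Z_{>0}\,w$. Thus $x+\theta v\in N$ for some $\theta\in\R$.

Since $\phi(x)\ne0=\phi(v)$, the vectors $x,v$ form a basis of a plane, and we measure area in this basis. The lattice generated by $x+\theta v$ and $v$ lies in $N$ and has covolume $1$. The rhombus
\[
\{\,lx+sv\mid t|l|+r|s|\le\epsilon\,\}
\]
has area $2\epsilon^2/(tr)=4$. By Minkowski's theorem it contains a nonzero point $n=lx+sv$ of that lattice. Here $l$ is an integer. It is nonzero, for otherwise $s$ would be a nonzero integer with $r|s|\le\epsilon<1$. After changing the sign of $n$ we may assume $l>0$, and then $\phi(n)=l\phi(x)\in\Z_{>0}\,w$. Finally, $x\in tP$ and $\pm v\in rP$ give
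\[
n\in(tl+r|s|)P\subset\epsilon P.\qedhere
\]
\end{proof}

\subsection{Toric Fano contractions}\label{s:main}
From now on we use the notation of \S\ref{s:toric}, with $0<\epsilon\le1$ and $\eta=\eta(r,\epsilon)$.

\begin{lem}\label{real}
Let $Z=U_\sigma$ with $\sigma\ne0$. Let $a:|\Sigma|\to\R$ be a sublinear function such that $a(v_i)\le1$ for all $i$, and $a(n)\ge\epsilon$ for all primitive $n\in N$ with $\phi(n)\in\sigma^\circ$. Then $a(x)\ge\eta$ for every $x\in N_\R$ with $\phi(x)\in\sigma^\circ\cap N'$.
\end{lem}

\begin{proof}
The convex set $P=\{a\le1\}$ contains $0$ and all $v_i$, so it satisfies \eqref{span} by (T4). If $a(x)<\eta$, then $x\in\eta(r,\epsilon')P$ for some $0<\epsilon'<\epsilon$. Theorem \ref{lattice} with $w=\phi(x)$ gives $n\in N$ with $\phi(n)\in\sigma^\circ$ and $a(n)\le\epsilon'$. The primitive vector on the ray through $n$ contradicts the hypothesis.
\end{proof}

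\begin{proof}[Proof of Theorem \ref{main}]
Since $\eta\le1$, (T2) and (T3) show that only toric divisors over $Z$ need to be considered in either assertion. Fix such a divisor $E_w$, and let $\sigma$ be the cone of $Z$ with $w\in\sigma^\circ$. We may replace $Z$ by $U_\sigma$. By (T2), (T4) and (T5), Lemma \ref{real} applies to $a=a_X$.

(1) Write $w=\sum c_jw_j$, where $c_j\ge0$ and the $w_j$ are the primitive generators of the rays of $\sigma$. By (T4) we can number the $v_i$ so that $\phi(v_j)=\mu_jw_j$ with integers $\mu_j\ge1$. The point $x=\sum(c_j/\mu_j)v_j$ lies over $w$, so
\[
\eta\le a(x)\le\sum c_j/\mu_j\le\sum c_j=a(E_w,Z,0).
\]

(2) Suppose that $E_w=\overline z$ is a divisor on $Z$, and let $D_i$ have multiplicity $\mu_i\ge1$ in $f^*z$. Then $v_i/\mu_i$ lies over $w$, so
\begin{equation}\label{mult}
\eta\mu_i\le a(v_i)\le1.
\end{equation}
This proves the theorem.
\end{proof}

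\subsection{Non-toric boundaries}
To prove Theorem \ref{local} we only need a replacement for (T5). By a \emph{product} we mean a formal expression $g=\prod g_j^{b_j}$ with finitely many nonzero $g_j\in k[M]$ and real $b_j\ge0$. Its divisor and its value under a valuation are defined by linearity. Its Newton polytope is the Minkowski sum $\Newt(g)=\sum b_j\Newt(g_j)\subset M_\R$.

\begin{lem}\label{newton}
Let $Z$ be affine and let $(X,B)$ be a pair with $K_X+B\sim_\R0/Z$. Then $B=\Delta+\dv(g)$ for some product $g$. The sublinear function
\[
a_B(x)=-\min\{\langle p,x\rangle\mid p\in\Newt(g)\}
\]
satisfies $a_B(n)=a(E_n,X,B)$ for all primitive $n\in N\cap|\Sigma|$. In particular $a_B(v_i)\le1$.
\end{lem}

\begin{proof}
An affine toric variety has trivial Picard group, so $B-\Delta\sim_\R0$. Since $B\ge0$ and $k[M]$ is factorial, $B$ agrees on $T_X$ with the divisor of a product $g$. Then $B-\Delta-\dv(g)$ is toric and $\R$-linearly trivial, so it is a real combination of divisors of characters. Inverting some of these characters makes the coefficients nonnegative, and we absorb them into $g$. Now
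\begin{equation}\label{disc}
a(E,X,B)=a(E,X,\Delta)-\ord_E(g)
\end{equation}
for every $E$, and (T1) gives the formula for $a(E_n,X,B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
By \S\ref{s:pairs}, the components of $B$ that dominate $Z$ have coefficients at most $1$, and so the same holds for $B'$.

Suppose that $z$ is not the generic point of an orbit. Then no divisor over $Z$ with center $\overline z$ is toric, and (T2) gives (1). If $z$ has codimension one, it lies in $T_Z$, and (2) and (3) follow from the product structure in (T3).

Otherwise we may assume that $Z=U_\sigma$ and $\overline z=O(\sigma)$. Lemma \ref{real} applies to $a=a_B$, and the proof of Theorem \ref{main} gives (1) and (2) without change. In (3), inequality \eqref{mult} says that $\mult_{D_i}B+\eta\mu_i\le1$ for each component $D_i$ of $f^*z$. Hence $B'+\eta f^*\overline z\le\Delta$, and the pair is lc.
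\end{proof}

\subsection{Averaging with the toric boundary}
It remains to compare an arbitrary divisor over $X$ with toric ones. We do so by the familiar device of bounding how much a derivation can lower a valuation; compare \cite[\S2]{BDY26}.

\begin{proof}[Proof of Theorem \ref{average}]
Let $D$ be a prime divisor over $Z$ with center $\overline z$. Let $E$ be a prime divisor over $X$ such that $\nu=\ord_E$ restricts to $e\ord_D$ on $k(Z)$, with $e\ge1$. Put $A=a(E,X,\Delta)$. Both $A$ and $a(E,X,B)$ are nonnegative, and $a(E,X,\Gamma)=\alpha\,a(E,X,B)+(1-\alpha)A$. By \eqref{adj} it suffices to show
\begin{equation}\label{goal}
a(E,X,B)+rA\ge e\eta.
\end{equation}

Let $d=\dim X$, and let $R$ be the valuation ring of $\nu$, with uniformizer $\pi$. Let $\Omega$ be the free $R$-module of $1$-forms with at most a logarithmic pole at the generic point of $E$. It contains $dh/h$ for every $h\in k(X)^*$. For torus coordinates $y_1,\dots,y_d$, the form $\bigwedge dy_i/y_i$ has divisor $-\Delta$ on $X$, so it vanishes to order exactly $A$ in $\bigwedge^d\Omega$.

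\smallskip
\emph{Step 1: reduction to an estimate for $\nu(g)$.}
Choose the $y_i$ so that $y_{r+1},\dots,y_d$ are coordinates on $T_Z$. Logarithmic forms along $D$ pull back to logarithmic forms along $E$. Applying this to $\bigwedge_{i>r}dy_i/y_i$ gives $A\ge e\,a(D,Z,\Delta_Z)$, where $\Delta_Z$ is the toric boundary of $Z$. If $D$ is not toric, then $A\ge e$ by (T1), and \eqref{goal} holds.

So let $D=E_w$ and $Z=U_\sigma$ with $w\in\sigma^\circ$, and take $g$ from Lemma \ref{newton}. Define $n\in N$ by $\langle m,n\rangle=\nu(\chi^m)$. Then $\phi(n)=ew$, so $a_B\ge e\eta$ on $n+K$ by Lemma \ref{real}. By linear programming duality there is $p\in\Newt(g)\cap K^\perp$ with $-\langle p,n\rangle\ge e\eta$. In view of \eqref{disc}, it is enough to prove
\begin{equation}\label{goal2}
\nu(g)\le\langle p,n\rangle+(r+1)A.
\end{equation}

\smallskip
\emph{Step 2: coordinates.}
Apply Lemma \ref{vector} to $P=\{a_B\le1\}$ and then to its images in the successive quotients. This gives a basis $u_1,\dots,u_r$ of $K\cap N$ such that $u_i$ and $-u_i/r$ lie in $P+\sum_{j<i}\R u_j$. Extend it to a basis of $N$, and let $y_1,\dots,y_d$ now be the dual coordinates. The last $d-r$ of them are again coordinates on $T_Z$. Every $q\in\Newt(g)$ is at least $-1$ on $P$. Writing $q_i=\langle q,u_i\rangle$, we get for $i\le r$ that
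\begin{equation}\label{width}
q\in\Newt(g),\quad q_1=\dots=q_{i-1}=0\quad\Longrightarrow\quad-1\le q_i\le r.
\end{equation}

Since $R$ is a discrete valuation ring, $\Omega$ has a basis $\omega_1,\dots,\omega_d$ with
\[
dy_i/y_i\in\pi^{c_i}\omega_i+\sum_{j>i}R\,\omega_j,\qquad c_i\ge0.
\]
Taking the wedge product gives $\sum c_i=A$. Put $\partial_i=y_i\,\partial/\partial y_i$. For nonzero $h\in k(y_i,\dots,y_d)$, the coefficient of $\omega_i$ in $dh/h$ is $\pi^{c_i}\partial_ih/h$, so $\nu(\partial_ih)\ge\nu(h)-c_i$.

Suppose that $h$ is a Laurent polynomial in $y_i,\dots,y_d$ whose highest and lowest degrees in $y_i$ differ by $\ell$. By Lagrange interpolation, each $y_i$-homogeneous part $h'$ of $h$ is a $\Q$-linear combination of $h,\partial_ih,\dots,\partial_i^\ell h$. Therefore
\begin{equation}\label{part}
\nu(h')\ge\nu(h)-\ell c_i.
\end{equation}

\smallskip
\emph{Step 3: eliminating $y_1,\dots,y_r$.}
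Starting with $g^{(0)}=g$, we construct for $1\le i\le r$ a product $g^{(i)}$ in the variables $y_{i+1},\dots,y_d$ such that
\begin{equation}\label{step}
p\in\Newt(g^{(i)})\subset\Newt(g^{(i-1)}),\qquad \nu(g^{(i)})\ge\nu(g^{(i-1)})-(r+1)c_i.
\end{equation}
Write $g^{(i-1)}=\prod h_j^{b_j}$. Split each $h_j$ into nonzero parts $h_{jl}$ of degree $l$ in $y_i$, and let $\ell_j$ be the difference of the extreme degrees. By \eqref{width}, $\sum b_j\ell_j\le r+1$. Since $\Newt(h_j)$ is the convex hull of the $\Newt(h_{jl})$, there are $\lambda_{jl}\ge0$ with $\sum_l\lambda_{jl}=1$ and
\[
p\in\sum_{j,l}b_j\lambda_{jl}\Newt(h_{jl})\subset\Newt(g^{(i-1)}).
\]
By \eqref{part}, the product $\prod h_{jl}^{\,b_j\lambda_{jl}}$ has the properties in \eqref{step}. As $\sum b_j\lambda_{jl}\,l=p_i=0$, replacing every $h_{jl}$ by $h_{jl}/y_i^l$ changes neither the Newton polytope of this product nor its value under $\nu$. The result is $g^{(i)}$.

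The factors of $g^{(r)}$ are functions on $T_Z$, where $\nu=e\ord_{E_w}$ is monomial. Hence
\[
\nu(g)-(r+1)A\le\nu(g^{(r)})=\min\{\langle q,n\rangle\mid q\in\Newt(g^{(r)})\}\le\langle p,n\rangle,
\]
which is \eqref{goal2}.
\end{proof}

\end{document}
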